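\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\vn}{V^{\natural}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\tw}{Z_{\mathrm{tw}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Invariance groups of defect McKay-Thompson series in $SL(2,\RR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monstrous moonshine attaches a genus zero subgroup of $SL(2,\RR)$ to each element of the Monster. For several families of non-invertible defects of the Monster CFT, the corresponding group has been found in $SL(2,\ZZ)$, but its non-integral elements have not been determined. We study all defects that preserve a rational subalgebra. We give the invariance group in $SL(2,\ZZ)$ in closed form. We prove that a twisted-sector state of weight $h<1$ bounds the determinant of every symmetry by $1/(1-h)$, and that at each prime $p\ge5$ a non-integral symmetry must be of Atkin-Lehner type. We also prove that if the group has genus zero, then at most one prime $p\geq 5$ ramifies in the field of Fourier coefficients, and that prime is $5$, $7$ or $13$. As applications, we find the full groups in $SL(2,\RR)$ for all the non-invertible defects of Fosbinder-Elkins and Harvey, for the $so(3)_k$ lines of every non-anomalous Fricke class, and for a family of simple defects of unbounded genus.
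\end{abstract}

\section{Introduction}

Conway and Norton \cite{CN} predicted, and Borcherds \cite{Bor} proved, that the graded trace of each element of the Monster on the moonshine module $\vn$ \cite{FLM} is the Hauptmodul of a genus zero subgroup of $SL(2,\RR)$. Non-integral transformations are essential here. For instance, $\Gamma_0(71)$ has genus six, and the elements of order $71$ reach genus zero only through the Fricke involution.

Lin and Shao \cite{LS} replaced the group element by a non-invertible topological defect line (TDL), and found a series that has a genus zero invariance group without being a Hauptmodul. Fosbinder-Elkins and Harvey \cite{FH} computed the invariance groups in $SL(2,\ZZ)$ of seventeen non-invertible lines by coset enumeration. Nine of these groups have positive genus. Outside $SL(2,\ZZ)$ they tested only Atkin-Lehner involutions, and for one family they could not make this test. They therefore ended with an alternative: either the genus zero property fails, or defect series have non-integral symmetries of a new kind.

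More defects have been found since. Volpato \cite{V1} computed the series of the duality defects of all non-anomalous Fricke elements. Honda, Kaidi and Orii \cite{HKO} proved that the $so(3)_p$ lines of a $\ZZ_p$ parafermion subalgebra, with $p$ an odd prime, have invariance group $\Gamma_1(p+2)$ in $PSL(2,\ZZ)$. For $p>7$ they assumed that the subalgebra exists. Volpato \cite{V2} then constructed it for every non-anomalous Fricke element. To our knowledge, the alternative of \cite{FH} has remained open.

In this work we resolve it: the genus zero property fails. We do so through three theorems that hold for every TDL preserving a rational subalgebra. They involve the lowest weight $h$ of the twisted sector, the common denominator $N$ of its weights, and the field $K$ of Fourier coefficients of the series. Theorem~\ref{t:Z} gives the invariance group in $SL(2,\ZZ)$. Theorem~\ref{t:R} constrains all other symmetries, and shows in particular that there are none if $h<\frac12$. Theorem~\ref{t:genus} shows that genus zero is possible only for very special $K$.

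Section 2 lists the properties of the series that we need and introduces three families of lines. Section 3 proves the general theorems, with one $p$-adic argument deferred to the appendix. Section 4 determines the invariance groups of the three families, and section 5 lists what remains open. No computer calculation is used.

\section{TDLs and their series}\label{s:tdl}

Let $Z(\tau)=\operatorname{Tr}_{\vn}\mathcal L\,q^{L_0-1}$ be the series of a TDL $\mathcal L$. We use only the following properties.
\begin{itemize}
\item[(P1)] $Z=\delta q^{-1}+O(1)$ is a series in integer powers of $q$, with $\delta>0$.
\item[(P2)] $\tw(\tau):=Z(-1/\tau)=\sum_{h'} n_{h'}q^{h'-1}$ has non-negative integer coefficients.
\item[(P3)] $Z$ is a modular function for some $\Gamma(n)$, holomorphic on the upper half plane.
\item[(P4)] $Z(\gamma\tau)=O(q^{-1})$ for every $\gamma\in SL(2,\ZZ)$.
\end{itemize}
Here $\delta$ is the quantum dimension, and (P2) is the Cardy condition: $\tw$ is the character of the twisted sector. Suppose that $\mathcal L$ preserves a strongly rational conformal subVOA, so that the twisted sector is a finite sum of its irreducible modules. The characters of these modules span a representation of $SL(2,\ZZ)$ \cite{Zhu} whose kernel is a congruence subgroup \cite{DLN}. This gives (P3). It also gives (P4) when the modules have non-negative weights, as in any unitary theory. Only part (b) of Theorem~\ref{t:R} will use (P4).

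We write $h$ for the smallest weight $h'$ with $n_{h'}\neq0$, $N$ for the least common denominator of these weights, and $K$ for the field generated by the coefficients of $Z$. The invariance groups of $Z$ in $PSL(2,\ZZ)$ and $PSL(2,\RR)$ are $\Gamma$ and $G$. We do not distinguish a matrix from its projective class when no confusion can arise.

Most of our examples are Verlinde lines. Let $\cA\subset\vn$ be a strongly rational subVOA, possibly of smaller central charge. Write $\vn=\bigoplus_i\cA_i\otimes\cB_i$, where the $\cA_i$ are the irreducible $\cA$-modules and the $\cB_i$ are multiplicity spaces. The line labeled by $\cA_a$ has series
\begin{equation}
Z_a=\sum_i\frac{\overline{S_{ai}}}{S_{0i}}\,\chi^{\cA}_i\chi^{\cB}_i .
\end{equation}

We do not need the commutant of $\cA$ to be rational. For $u\in\cA$, the torus one-point function of $u$ on $\vn$ is $\sum_iZ_{\cA_i}(u,\tau)\chi_i^{\cB}(\tau)$. Apply Zhu's theorem to both $\vn$ and $\cA$. The functionals $Z_{\cA_i}(\cdot,\tau)$ are linearly independent for large $\operatorname{Im}\tau$, because their leading terms are the irreducible characters of the Zhu algebra. Hence the $\chi_i^{\cB}$ transform in the representation dual to that of the $\chi_i^{\cA}$. This proves (P3), and the Verlinde formula \cite{Huang} gives
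\begin{equation}\label{e:tw}
Z_a(-1/\tau)=\sum_{i,j}N_{ai}^{j}\,\chi^{\cA}_j\chi^{\cB}_i .
\end{equation}
So (P2) holds, and (P4) holds if the $\cA_i$ and $\cB_i$ have non-negative weights. Moreover, $N$ is the common denominator of the differences $h_j-h_i$ with $N_{ai}^j\ne0$ and $\cB_i\neq0$.

\subsection{Monstralizer lines}\label{s:mon}

The lines of \cite{FH} come from four subalgebras cataloged in \cite{Bae}: the Ising algebra, the $\ZZ_3$ and $\ZZ_4$ parafermion algebras, and $\mathcal W_{D_{3A}}$. We keep the names of \cite{FH}, in sans-serif type. The lines $\mathsf N$ and $\mathsf{WN}$ are the Verlinde lines of weights $\frac18$ and $\frac1{40}$ for the $c=\frac45$ Virasoro subalgebra, as their eigenvalues show. All the others are Verlinde lines of the four algebras themselves.

Every irreducible module of these four algebras occurs in $\vn$ and has lowest weight at most $1$. Since $\vn$ has no states of weight $1$, every state of the $\cB_i$ other than the vacuum has weight at least $1$. Thus (P4) holds. By \eqref{e:tw}, $h$ is the weight of the module that labels the line.

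\subsection{Parafermion lines}\label{s:para}

Let $\mathsf g$ be a non-anomalous Fricke element of order $k\geq3$, and put $\kappa=k+2$. By \cite{V2}, $\vn$ contains the $\ZZ_k$ parafermion algebra. Its modules have labels $(l,m)\sim(k-l,m+k)$, with $0\le l\le k$, $m\in\ZZ/2k$ and $m\equiv l \bmod 2$. Their weights are
\[
h_{l,m}=\frac{l(l+2)}{4\kappa}-\frac{m^2}{4k}\qquad(|m|\le l),
\]
and this formula holds modulo $1$ for all $m$. The line $(l,m)$ acts on the sector $(l',m')$ by
\begin{equation}\label{e:eig}
e^{\pi i mm'/k}\sum_{t\in I}e^{it\theta},\qquad \theta=\frac{\pi(l'+1)}{\kappa},\qquad I=\{-l,-l+2,\dots,l\}.
\end{equation}
It is non-invertible when $0<l<k$. The line $(0,2)$ acts as $\mathsf g^{\pm1}$ \cite{V2}. The lines $(l,0)$ with $l$ even are the $so(3)_k$ lines.

Every state of the $\cB_i$ other than the vacuum has weight greater than $\frac38$. To see this, fuse $(l',m')$ with a simple current to obtain $(l',l')$, whose weight is $l'(k-l')/2k\kappa<\frac18$. By \eqref{e:tw}, $\cA_{(l',l')}\otimes\cB_{(l',m')}$ then lies in the twisted sector of a power of $\mathsf g$. By monstrous moonshine, the twisted sector of a nontrivial element has weights at least $\frac12$. The untwisted sector has weights at least $2$, apart from the vacuum. The claim follows, and so does (P4).

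\subsection{Leech lattice lines}\label{s:leech}

Gauging a reflection merges two opposite rotations into a simple line of dimension two; see for example \cite{TW}. We apply this to the construction of $\vn$ as an orbifold of the Leech lattice VOA $V_\Lambda$. Let $x=\lambda/p$, where $\lambda\in\Lambda$ has norm $4$ and $p$ is an odd prime. The line $\mathcal L_x$ acts as $e^{2\pi ix_{(0)}}+e^{-2\pi ix_{(0)}}$ on $V_\Lambda^+$ and as zero on the twisted part of $\vn$. Its series and twisted character are
\begin{equation}\label{e:leech}
Z=\frac{\sum_{\mu\in\Lambda}e^{2\pi i(x,\mu)}q^{\mu^2/2}}{\Delta(\tau)}+\frac{\Delta(\tau)}{\Delta(2\tau)},\qquad
\tw=\frac{\sum_{\mu\in\Lambda+x}q^{\mu^2/2}}{\Delta(\tau)}+2^{12}\frac{\Delta(\tau)}{\Delta(\tau/2)} .
\end{equation}
Properties (P1)--(P4) follow from these formulas and the transformation law of theta series.

\section{Invariance groups}

Our main tool is the Galois action on modular functions, whose counterpart in rational CFT is familiar from \cite{CG,DLN}. Consider the field of modular functions of all levels with cyclotomic Fourier coefficients. The group $GL(2)$ of the finite adeles acts on this field from the right, $f\mapsto f^X$, with open stabilizers \cite[Theorems 6.6 and 6.23]{Shi}. A rational matrix $g$ of positive determinant acts by $f\mapsto f\circ g$. For $u\in\hat\ZZ^\times$, the matrix $\diag(1,u)$ applies $\sigma_u:\zeta\mapsto\zeta^u$ to the Fourier coefficients.

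By (P2) and (P3), $\tw$ belongs to this field, and hence so does $Z$. Put
\[
R(u)=\sm{u&0\\0&1},\qquad T(y)=\sm{1&y\\0&1},\qquad L(t)=\sm{1&0\\t&1}.
\]
Let $U$ be the stabilizer of $Z$. Let $\tilde U$ be the set of $X$ for which $Z^X=\chi(X)Z$ for some $\chi(X)\in\Gal(K/\QQ)$.

\begin{lemma}\label{l:gal}
The group $U$ contains $R(u)$ and $T(y)$ for $u\in\hat\ZZ^\times$ and $y\in\hat\ZZ$. For $t\in\hat\ZZ$, it contains $L(t)$ exactly when $t\in N\hat\ZZ$. The field $K$ is a real subfield of $\QQ(\zeta_N)$. Every $\sm{a&b\\c&d}\in GL(2,\hat\ZZ)$ with $c\equiv0\bmod N$ sends $Z$ to $\sigma_dZ$. Finally, $\tilde U$ is a group and $\chi$ is a homomorphism with kernel $U$.
\end{lemma}

\begin{proof}
The series $\tw$ has rational coefficients, so $\diag(1,u)$ fixes it. Conjugating by $S=\sm{0&-1\\1&0}$ shows that $R(u)$ fixes $Z$. The statements about $T$ and $L$ follow from (P1) and from
\begin{equation}\label{e:L}
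Z(L(t)\tau)=\tw(-1/\tau-t).
\end{equation}

These matrices generate all those with $c\equiv0$ and $d\equiv1\bmod N$, as we check one prime at a time. At a prime not dividing $N$ they generate the whole local group. At a prime dividing $N$, right multiplication by $L$, $T$ and $L$ in turn changes the bottom row to $(N,d)$, $(N,1)$ and $(0,1)$. What remains is a product $T(b)R(u)$.

It follows that $K\subset\QQ(\zeta_N)$, and that a matrix with $c\equiv0\bmod N$ acts as $\sigma_d$. Since $-1$ acts trivially, $K$ is real. The Galois conjugates of $Z$ are its images under the scalar matrices in $\hat\ZZ^\times$. These are central, which gives the last statement.
\end{proof}

\subsection{In $SL(2,\ZZ)$}

Call $Z$ \emph{graded} if $N$ is even and $Z\circ L(N/2)=\varepsilon Z$ for some $\varepsilon\in\Gal(K/\QQ)$. In that case put $M=N/2$. Otherwise put $M=N$ and $\varepsilon=1$.

\begin{theorem}\label{t:Z}
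We have $K\subset\QQ(\zeta_M)$ and
\[
\Gamma=\left\{\sm{a&b\\c&d}\in\Gamma_0(M)\ :\ \sigma_d\,\varepsilon^{c/M}=1\text{ on }K\right\}.
\]
Thus $\Gamma$ is normal in $\Gamma_0(M)$, with quotient $\Gal(K/\QQ)$. If $Z$ is graded, then $4\mid N$ and $\varepsilon$ has order two.
\end{theorem}

\begin{proof}
The group $\tilde U\cap SL(2,\ZZ)$ contains $\Gamma_0(N)$. Newman \cite{New} proved that every subgroup of $SL(2,\ZZ)$ containing $\Gamma_0(N)$ equals $\Gamma_0(M')$ for some $M'\mid N$. By Lemma~\ref{l:gal}, $\chi(L(M'))$ has order $N/M'$. Conjugation by $R(-1)$ inverts $L(M')$ and preserves $\chi$, so this order is $1$ or $2$. Hence $M'=M$ and $\chi(L(M))=\varepsilon$. The ungraded case is now contained in Lemma~\ref{l:gal}.

Let $Z$ be graded, and suppose that $M$ is odd. The components of $L(M)$ at odd primes fix $Z$, so its component at $2$ acts as $\varepsilon$. Together with $T(\ZZ_2)$, that component generates $SL(2,\ZZ_2)$, in which it is conjugate to $T(-M)$. This gives $\varepsilon=1$, a contradiction. So $M$ is even.

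An element of $\Gamma_0(M)$ with $c/M$ odd is therefore $\gamma L(M)$, where $\gamma\in\Gamma_0(N)$ has the same entry $d$. This proves that $\chi=\sigma_d\varepsilon^{c/M}$ on $\Gamma_0(M)$. Evaluating $\chi$ on $L(M)T(1)$ gives $\sigma_{1+M}=1$, so $K\subset\QQ(\zeta_M)$.
\end{proof}

The genus of $\Gamma$ is now easy to find. Its index is $[K:\QQ]\,M\prod_{\ell\mid M}(1+1/\ell)$. A cusp $a/c$ of $\Gamma_0(M)$ has width $w=M/\gcd(M,c^2)$, and the number of cusps of $\Gamma$ above it is
\begin{equation}\label{e:cusps}
[K:\QQ]\big/\operatorname{ord}\big(\sigma_{1+acw}\,\varepsilon^{c^2w/M}\big).
\end{equation}
If $\Gamma$ has no elliptic elements, its genus is $1+\frac1{12}(\text{index})-\frac12(\text{cusps})$.

\subsection{In $SL(2,\RR)$}

The group $G$ is discrete because $Z$ is not constant. It therefore contains $\Gamma$ with finite index, and lies in the commensurator $PGL(2,\QQ)^+$. We represent $g\in G$ by an integer matrix $\sm{a&b\\c&d}$ with coprime entries, and call its determinant $D$. Then $g\in\Gamma$ exactly when $D=1$.

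\begin{theorem}\label{t:R}
Every $g\in G$ has the following properties.
\begin{itemize}
\item[(a)] Each prime factor of $D$ divides $N$.
\item[(b)] Let $\sigma\in\Gal(K/\QQ)$, and let $q^{h'-1}$ be the lowest power of $q$ in $(\sigma Z)(-1/\tau)$. Then $D(1-h')\le1$. In particular, $G=\Gamma$ if $h'<\frac12$ for some $\sigma$.
\item[(c)] Let $p\ge5$ be prime, with $p^r\,\Vert\, N$. Then $p^r\mid c$. If $p\mid D$, then $p^r\,\Vert\,D$, $p^r$ divides $a$ and $d$, and $p$ is unramified in $K$.
\end{itemize}
\end{theorem}

Part (b) is sharp. A non-anomalous Fricke element of order $n$ has $h=1-1/n$, and its Fricke involution has $D=n$. The proof refines the comparison of poles at different cusps that was used in \cite{LS}. Part (c) says that, at $p$, each symmetry looks like an element of $\Gamma_0(N)$ or like an Atkin-Lehner involution. In particular, if $N$ is prime to $6$, then $G$ lies in the group generated by $\Gamma_0(N)$ and its Atkin-Lehner involutions.

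\begin{proof}
(a) The rational matrices of positive determinant in $\tilde U$ form, modulo scalars, a group that contains $G$ and $\Gamma_0(N)$. It has $\Gamma$ as a subgroup of finite index. So for $\gamma\in\Gamma_0(N)$, some power of $g\gamma$ lies in $\Gamma$, and the eigenvalues of $g\gamma/\sqrt D$ are algebraic integers. Hence
\begin{equation}\label{e:trace}
D\mid\operatorname{tr}(g\gamma)^2\qquad\text{for all }\gamma\in\Gamma_0(N).
\end{equation}
Let $\ell$ be a prime factor of $D$. Taking $\gamma=1$, $T(1)$ and $L(N)$ shows that $\ell$ divides $a+d$, $c$ and $bN$. Then it divides $ad=D+bc$, and so it divides both $a$ and $d$. As the entries are coprime,
\begin{equation}\label{e:shape}
g\equiv\sm{0&b\\0&0}\bmod\ell,\qquad \ell\nmid b .
\end{equation}
Therefore $\ell\mid N$.

(b) By Lemma~\ref{l:gal}, $\sigma Z=Z\circ\gamma$ for some $\gamma\in\Gamma_0(N)$. The first column $v$ of $\gamma S$ has lower entry prime to $N$, and hence prime to $D$. By \eqref{e:shape}, $gv$ is nonzero modulo each prime factor of $D$, so $gv$ is primitive. Thus $g\gamma S=\gamma'\sm{1&n\\0&D}$ with $\gamma'\in SL(2,\ZZ)$ and $n\in\ZZ$. Invariance under $g$ gives
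\[
Z(\gamma'\tau)=(Z\circ\gamma S)(D\tau-n).
\]
The right side begins with $q^{-D(1-h')}$. By (P4), $D(1-h')\le1$.

Part (c) is proved in the appendix.
\end{proof}

\subsection{The genus zero case}

\begin{theorem}\label{t:genus}
If $G$ has genus zero, then at most one prime $p\ge5$ ramifies in $K$, and such a prime is $5$, $7$ or $13$.
\end{theorem}

The proof combines Helling's description of maximal arithmetic groups \cite{Hel} with a modular unit argument of the kind used by Ogg \cite{Ogg}.

\begin{proof}
Let $p\geq5$ ramify in $K$, so that $p\mid N$. By Theorem~\ref{t:R}(c), every element of $G$ has $p\nmid D$ and $p\mid c$. So $G$ fixes both ends of the standard edge in the Bruhat-Tits tree of $PGL(2,\QQ_p)$. At any other prime $\ell$, it has a finite orbit on the tree, and so preserves a vertex or an edge. For $\ell\nmid N$ we take the standard vertex. At any other ramified prime $\ell\ge5$ we take the standard edge. Let $e$ be the product of the primes $\ell\ne p$ at which an edge has been chosen.

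By strong approximation, one rational matrix of positive determinant moves all these vertices and edges to the standard ones. It conjugates $G$ into the group $\Gamma^*$ generated by $\Gamma_0(pe)$ and the Atkin-Lehner involutions $w_n$ with $n\mid e$. So $\Gamma^*$ has genus zero. It has exactly two cusps, and the cusp $\infty$ has width one.

The $w_n$ permute the factors in the numerator, and those in the denominator, of
\[
F=\prod_{n\mid e}\frac{\Delta(n\tau)}{\Delta(pn\tau)}=q^{-\nu}(1-24q+\cdots),\qquad \nu=(p-1)\prod_{\ell\mid e}(\ell+1).
\]
Thus $F$ is invariant under $\Gamma^*$. Its divisor is supported at the two cusps, so $F=t^\nu$ for a Hauptmodul
\[
t=q^{-1}\Big(1-\frac{24}{\nu}q+\cdots\Big).
\]
The function $t$ is modular for $\Gamma_0(pe)$, is holomorphic on the upper half plane, and has rational coefficients. These coefficients therefore have bounded denominators \cite[Theorem 3.52]{Shi}. Since $t^\nu$ has integer coefficients, Gauss's lemma shows that $t$ does too. Hence $\nu\mid24$, which forces $p\in\{5,7,13\}$.

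If two primes $p>\ell\ge5$ ramified, we would have $\nu\geq(p-1)(\ell+1)\ge36$, which is impossible.
\end{proof}

Since $\delta\in K$, the quantum dimension alone can rule out genus zero. For example, the duality defect of the class $pA$ has $\delta=\sqrt p$ \cite{V1}. It preserves an iterated cyclic orbifold of $\vn$, which is strongly rational \cite{CM}. Its group $G$ therefore has positive genus for $p=11,17,19,23,29,31,41,47,59$ and $71$.

\section{Results}

\subsection{Monstralizer lines}

\begin{theorem}\label{t:table}
For each of the seventeen non-invertible lines of \cite{FH}, we have $G=\Gamma$. This group is given by Theorem~\ref{t:Z} with the data in table~\ref{tb}. In particular, nine of these lines have invariance groups of positive genus in $PSL(2,\RR)$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
TDL & $h$ & $N$ & $M$ & $K$ & Index & Cusps & Genus\\ \hline
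$\mathsf D$ & $\frac1{16}$ & 16 & 8 & $\QQ(\sqrt2)$ & 24 & 6 & 0\\ \hline
$\mathsf W$ (both) & $\frac25$ & 5 & 5 & $\QQ(\sqrt5)$ & 12 & 4 & 0\\
$\eta\mathsf W,\ \eta^2\mathsf W$ & $\frac1{15}$ & 15 & 15 & $\QQ(\sqrt5)$ & 48 & 8 & 1\\
$\mathsf N$ & $\frac18$ & 24 & 12 & $\QQ(\sqrt3)$ & 48 & 10 & 0\\
$\mathsf{WN}$ & $\frac1{40}$ & 120 & 60 & $\QQ(\sqrt3,\sqrt5)$ & 576 & 40 & 29\\ \hline
$\theta^j\mathsf X$ & $\frac1{16}$ or $\frac9{16}$ & 48 & 24 & $\QQ(\sqrt2,\sqrt3)$ & 192 & 20 & 7\\
$\mathsf Y$ & $\frac13$ & 6 & 6 & $\QQ$ & 12 & 4 & 0\\
$\theta\mathsf Y$ & $\frac1{12}$ & 12 & 12 & $\QQ$ & 24 & 6 & 0\\ \hline
$\mathsf A,\ \mathsf B$ & $\frac17,\ \frac57$ & 7 & 7 & $\QQ(\cos\frac{2\pi}7)$ & 24 & 6 & 0\\
$\mathsf{AW},\ \mathsf{BW}$ & $\frac{19}{35},\ \frac4{35}$ & 35 & 35 & $\QQ(\sqrt5,\cos\frac{2\pi}7)$ & 288 & 24 & 13\\ \hline
\end{tabular}
\caption{The invariance groups in $PSL(2,\RR)$. When $M=N/2$, the automorphism $\varepsilon$ changes the signs of $\sqrt2$ and $\sqrt3$ and fixes $\sqrt5$. The row $\mathsf W$ covers the Fibonacci lines of both the Potts and the $\mathcal W_{D_{3A}}$ algebra.}
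\label{tb}
\end{table}

\begin{proof}
The values of $h$ and $N$ are read off from section~\ref{s:mon} and \eqref{e:tw}. The field $K$ is real, contains $\delta$, and lies in the field generated by the eigenvalues of the line. This determines $K$ in every row except $\theta^j\mathsf X$.

The lines $\theta^j\mathsf X$ are the $\ZZ_4$ parafermion lines $(1,m)$. They have $\delta=\sqrt3$ and eigenvalues in $\QQ(\zeta_{24})$. By \eqref{e:eig}, $\sigma_{13}$ sends $(1,m)$ to $(1,5m)$, and so exchanges $h=\frac1{16}$ with $h=\frac9{16}$. It therefore acts nontrivially on $K$ while fixing $\sqrt3$. Hence $K=\QQ(\sqrt2,\sqrt3)$.

For $\mathsf D$, $\mathsf N$, $\mathsf{WN}$ and $\theta^j\mathsf X$, all weights in \eqref{e:tw} are odd multiples of $1/N$. So $Z\circ L(N/2)=-Z$. The stated $\varepsilon$ negates the real part of each eigenvalue, and $Z$ has real coefficients, so $-Z=\varepsilon Z$. In the other rows either $4\nmid N$ or $K=\QQ$, and $Z$ is not graded.

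None of these groups has elliptic elements, since each is $\Gamma_1(5)$, $\Gamma_1(7)$, or a subgroup of a $\Gamma_0(M)$ without elliptic elements. The last three columns then follow from \eqref{e:cusps}. The indices and genera agree with those computed in \cite{FH}.

Theorem~\ref{t:R}(b) gives $G=\Gamma$ whenever $h<\frac12$. Taking $\sigma=\sigma_{13}$ covers the lines with $h=\frac9{16}$. For $\mathsf B$ and $\mathsf{AW}$ it gives $D\le3$, while part (a) allows only the prime factors $5$ and $7$. So $D=1$ in these cases too.
\end{proof}

\subsection{Parafermion lines}

\begin{theorem}\label{t:para}
Let $\mathsf g$ be a non-anomalous Fricke element of order $k\ge3$.
\begin{itemize}
\item[(a)] Every non-invertible $so(3)_k$ line has $G=\Gamma_1(k+2)$. This group has genus zero exactly when $k\le8$ or $k=10$.
\item[(b)] If $k$ is odd, every non-invertible line $(l,m)$ has $G=\Gamma$. This group has genus zero exactly when the line is an $so(3)_k$ line and $k\in\{3,5,7\}$.
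\end{itemize}
\end{theorem}

For $k$ an odd prime, the equality $\Gamma=\Gamma_1(k+2)$ is the result of \cite{HKO}.

\begin{proof}
We first find a criterion for $G=\Gamma$. Let $u$ be a unit modulo $2k\kappa$, and let $v=u^{-1}\bmod2\kappa$. Write $1_I$ for the indicator function of $I$ modulo $2\kappa$. Applying the identity $\sin\theta\sum_{t\in I}e^{iut\theta}=\sum_{t\in I}\sin((ut+1)\theta)$ to \eqref{e:eig} gives
\[
\sigma_uZ_{(l,m)}=\sum_{\substack{0\le j\le k\\ j\equiv l\ (2)}}x_j\,Z_{(j,um)},\qquad x_j=1_I(jv)-1_I((j+2)v).
\]
By section~\ref{s:para}, the states of weight at most $\frac38$ in the twisted sector of $(j,um)$ all lie in $\cA_{(j,um)}\otimes|0\rangle$.

Suppose that $um\equiv\pm e\bmod 2k$, with $0\le e\le k$. Among the modules $(j,um)$, the one with $j=e$ has strictly the lowest weight, and that weight is less than $\frac18$. So by Theorem~\ref{t:R}(b),
\begin{equation}\label{e:crit}
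G=\Gamma\quad\text{if exactly one of }ev\text{ and }(e+2)v\text{ lies in }I \text{ modulo } 2\kappa .
\end{equation}

(a) Put $l=2s$ and $e=0$. Criterion \eqref{e:crit} asks for a unit $v$ modulo $\kappa$ outside the interval $[-s,s]$. We take $v=(\kappa-1)/2$ if $\kappa$ is odd, $v=\kappa/2-1$ if $4\mid\kappa$, and $v=\kappa/2-2$ otherwise. This fails only when $\kappa\equiv2\bmod4$ and $l=k-2$.

In that case, take the odd solution $v$ of $2v\equiv\kappa/2-1\bmod\kappa$, which is a unit. Then $x_0=0$ and $x_2=1$. The lowest weight that occurs is $h_{2,0}=2/\kappa\le\frac13$, so again $G=\Gamma$.

Next we identify $\Gamma$. The eigenvalues lie in $\QQ(\cos\frac{2\pi}\kappa)$, and $\delta=\sum_{|t|\le s}\zeta_\kappa^t$. This is the only sum of $2s+1$ distinct $\kappa$-th roots of unity with the largest possible real part. So if $\sigma_u\delta=\delta$, multiplication by $u$ preserves $[-s,s]$ modulo $\kappa$. This interval then meets its translate by $u$ in $2s$ points. Since $3\le2s+1\le\kappa-2$, that forces $u\equiv\pm1$. Therefore $K=\QQ(\delta)=\QQ(\cos\frac{2\pi}\kappa)$.

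The differences of weights in \eqref{e:tw} are $h_{l'+2i,m'}-h_{l',m'}\equiv i(l'+1+i)/\kappa$, so $N\mid\kappa$. If $\kappa\not\equiv2\bmod4$, then $K$ has conductor $\kappa$, and Theorem~\ref{t:Z} gives $M=N=\kappa$.

If $\kappa\equiv2\bmod4$, then $\kappa/2$ divides $N$. This follows from the conductor of $K$ when $\kappa>6$, and from $h_{2,0}=\frac13$ when $\kappa=6$. Since $\mathsf g$ has even order $k$, some sector with odd $l'$ occurs in $\vn$. Its fusion with $(l,0)$ contains two consecutive values of $i$, and for the odd one $i(l'+1+i)$ is odd. Hence $N=\kappa$, and $M=N$ because $4\nmid N$.

In all cases Theorem~\ref{t:Z} gives $\Gamma=\Gamma_1(\kappa)$. This has genus zero exactly for $\kappa\le10$ and $\kappa=12$.

(b) By (a), we may assume that $k\nmid m$. Choose the label with $l<k/2$, and let $e=\gcd(m,2k)$. Since $k$ and $\kappa$ are odd and coprime, we can arrange $um\equiv e\bmod 2k$ with $v$ any unit modulo $2\kappa$. Let $e_0$ be the odd part of $e$, a proper divisor of $k$. The following choices satisfy \eqref{e:crit}.
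\begin{itemize}
\item If $e_0\ge3$, take $v=e_0^{-1}$. Then $ev\equiv e/e_0$ lies in $I$. Also $2v\equiv\kappa-k/e_0$, so $(e+2)v\equiv e/e_0+\kappa-k/e_0$ lies between $k/2$ and $\kappa$, outside $I$.
\item If $e=2$, take $v$ odd with $v\equiv(\kappa+1)/2\bmod\kappa$. Then $2v\equiv\kappa+1\notin I$ and $4v\equiv2\in I$.
\item If $e=1$, and either $l=1$ or $3\nmid\kappa$, take $v$ to be the largest power of $3$ not exceeding $l$. Then $v\in I$ and $3v\notin I$.
\item If $e=1$, $l\ge3$ and $3\mid\kappa$, take $v=2\kappa/3\pm1$, with the sign chosen so that $3\nmid v$. Then $v\notin I$ and $3v\equiv\pm3\in I$.
\end{itemize}
Thus $G=\Gamma$.

For the genus, use labels with $l$ and $m$ even. The differences of weights are then congruent to $-(m^2+2mm')/4k$ modulo $\frac1\kappa\ZZ$. So $N$ divides $k\kappa$, and $M=N$. As $m'/2$ takes every value modulo $k$, the level $N$ has a common factor with $k$. It is also divisible by $\kappa$, because $\QQ(\delta)$ has conductor $\kappa$. So $N$ is odd and is not a prime power. The odd levels with $\Gamma_0(N)$ of genus zero are $1,3,5,7,9,13$ and $25$. Hence $\Gamma\subset\Gamma_0(N)$ has positive genus.
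\end{proof}

\subsection{Leech lattice lines}

\begin{theorem}\label{t:leech}
For every odd prime $p$, the line $\mathcal L_{\lambda/p}$ has
\[
G=\left\{\sm{a&b\\c&d}\in\Gamma_0(2p^2):d\equiv\pm1\bmod p\right\}.
\]
This group has genus $1+\frac18(p^2-1)(p-4)$. So the genus is unbounded, even among simple lines of quantum dimension two.
\end{theorem}

\begin{proof}
The first term of $\tw$ in \eqref{e:leech} has weights in $2/p^2+\frac1p\ZZ$, starting at $2/p^2$. The second has weights in $\frac12\ZZ$, starting at $\frac32$. So $h=2/p^2<\frac12$, which gives $G=\Gamma$. Also $N=2p^2$, and $M=N$ because $4\nmid N$.

The automorphism $\sigma_u$ replaces $x$ by $ux$, which moves the first set of weights into $2u^2/p^2+\frac1p\ZZ$. It therefore fixes $Z$ exactly when $u\equiv\pm1\bmod p$. So $K=\QQ(\cos\frac{2\pi}p)$, and Theorem~\ref{t:Z} gives the group.

This group is conjugate to the image of $\Gamma_0(2)\cap\Gamma(p)$. The latter has index $\frac32p(p^2-1)$, has $p^2-1$ cusps, and has no elliptic elements. The genus follows.
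\end{proof}

\section{Conclusions}

The first branch of the alternative in \cite{FH} is the correct one. The lines studied there have no non-integral symmetries, and the genus zero property fails in $SL(2,\RR)$. More generally, the invariance group of a rational defect is controlled by the spins of its twisted sector and the arithmetic of its coefficients. Since we used only (P1)--(P4), Theorems \ref{t:Z}--\ref{t:genus} also apply to other holomorphic theories with $c=24$.

Several questions remain open. We have not classified the possible shapes of a symmetry at the primes $2$ and $3$, where groups of Conway and Norton's $n|h$ type appear. The primes $2$, $3$, $5$ and $7$ all ramify in genus zero examples of table~\ref{tb}, but we do not know whether $13$ can. We have not treated all parafermion lines for even $k$. Finally, defects that preserve no rational subalgebra need not satisfy (P3), and lie outside our results.

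\appendix
\section{Proof of Theorem \ref{t:R}(c)}

By part (a) we may assume that $r\ge1$. We regard matrices over $\QQ_p$ as adeles that are trivial at all other primes, and write $v$ for the $p$-adic valuation. If such a matrix lies in $U$, so does its conjugate by $g$. By Lemma~\ref{l:gal}, diagonal matrices with unit entries lie in $\tilde U$.

\begin{lemma}\label{l:loc}
Let $X=\sm{x&y\\z&w}\in\tilde U$, with $x,w\in\ZZ_p^\times$, $z\in\ZZ_p$ and $yz\in p\ZZ_p$. Then $y\in\ZZ_p$ and $z\in p^r\ZZ_p$.
\end{lemma}

\begin{proof}
Multiplying by a diagonal matrix, we may take $x=w=1$. First suppose that $z=0$. Then $X=T(y)$ multiplies the leading coefficient of $Z$ by a root of unity whose order is the denominator of $y$, a power of $p$. All Galois conjugates of $Z$ have real coefficients, so $y\in\ZZ_p$.

In general, write $X=1+E$, so that $E^2=yz$. Modulo unit scalars, the matrices $1+tE$ with $t\in\ZZ_p$ form a group, with law $(t+t')/(1+tt'yz)$. This law is addition on each quotient $p^i\ZZ_p/p^{i+1}\ZZ_p$. Since $p\ge5$ and $p\mid yz$, the binomial theorem shows that taking $p$-th powers raises $v(t)$ by exactly one. So $X$ generates this group topologically. As $\tilde U$ is closed, it contains every $1+tE$.

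The matrix $R(2)XR(2)^{-1}(1-E/2)$ is upper triangular, with unit diagonal entries and upper entry $3y/2$. By the first case, $y\in\ZZ_p$. Now $X=L(z)\diag(1,1-yz)T(y)$ shows that $L(z)\in\tilde U$. Conjugating by $R(-1)$ gives $\chi(L(z))^2=1$. So $L(2z)\in U$, and $z\in p^r\ZZ_p$ by Lemma~\ref{l:gal}.
\end{proof}

For every $u\in\ZZ_p^\times$, the group $U$ contains
\[
X_u=gR(u)g^{-1}=1+(u-1)\begin{pmatrix}s&y_0\\z_0&1-s\end{pmatrix},\qquad s=\frac{ad}D,\quad y_0=-\frac{ab}D,\quad z_0=\frac{cd}D .
\]
Note that $1-s=-bc/D$ and $y_0z_0=s(1-s)$.

Suppose first that $p\nmid D$. The integer matrix $gT(D)g^{-1}$ lies in $\Gamma\subset\Gamma_0(M)$ and has lower left entry $-c^2$. So $p\mid c$, $d$ is a unit, and $s\equiv1\bmod p$. Lemma~\ref{l:loc}, applied to $X_2$, gives $p^r\mid c$, as required.

From now on let $n=v(D)\ge1$. By \eqref{e:shape}, $b$ is a unit and $p\mid d$. Apply \eqref{e:trace} with $\gamma=1$, and with $\gamma$ congruent to $\diag(2,\frac12)$ modulo a high power of $p$. This gives $v(a),v(d)\ge n/2$. Hence $s\in\ZZ_p$, $v(c)\ge n$ and $v(z_0)\ge1$.

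\medskip\noindent\emph{Case 1: $s\equiv0$ or $1\bmod p$.}
Lemma~\ref{l:loc}, applied to $X_2$, gives $v(y_0)\geq0$ and $v(z_0)\ge r$. The first inequality says that $v(a)\ge n$, so $p\mid s$ and $v(c)=n$. The second then says that $v(d)\ge r$. The same argument for $g^{-1}$ gives $v(d)\ge n$ and $v(a)\ge r$.

Now apply the lemma to $gT(1)g^{-1}$ and $gL(p^r)g^{-1}$. The lower left entry of the first is $-c^2/D$, so $n\ge r$. The upper right entry of the second is $-p^rb^2/D$, so $r\ge n$. This proves the divisibility statements.

Finally, $v(s)\ge r$. So $X_u$ is integral, with bottom row congruent to $(0,u)$ modulo $p^r$. By Lemma~\ref{l:gal}, $\sigma_u=\chi(X_u)=1$ on $K$ for all $u\in\ZZ_p^\times$. Thus $p$ is unramified in $K$.

\medskip\noindent\emph{Case 2: $s(1-s)$ is a unit.}
We show that this cannot happen. Lemma~\ref{l:loc}, applied to $X_{1+p}$, gives $v(y_0)\ge-1$ and $v(z_0)\geq r-1$. Since $y_0z_0$ is a unit, $v(z_0)=1$ and $r\le2$.

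Let $u$ be a unit not congruent to $1$ or $1-1/s$ modulo $p$, and let $v(t)=1$. Multiplying $X_u$ on both sides by suitable matrices $R(\cdot)$, we obtain
\begin{equation}\label{e:Y}
L(t)\,T(\beta_u/t)\diag(1,w_u)\in U,\qquad \beta_u=\frac{s(1-s)(u-1)^2}u,\quad w_u=\frac u{1+(u-1)s}.
\end{equation}
For fixed $t$ and two values $u,u'$, the left quotient of these elements is upper triangular. By Lemma~\ref{l:loc}, $\beta_u\equiv\beta_{u'}\bmod p$, and then $\sigma_{w_u}=\sigma_{w_{u'}}$ on $K$ by Lemma~\ref{l:gal}.

The congruence forces $u'\equiv u^{\pm1}$. There are $p-3$ allowed residues, so $p=5$, these residues are $2$ and $3$, and $s\equiv3$. The $w_u$ then fill the classes of $3$ and $4$ modulo $5$. Their ratios generate $\ZZ_5^\times$, so $\diag(1,w)\in U$ for all $w\in\ZZ_5^\times$.

Equation \eqref{e:Y} now says that $Z^{L(t)}=Z^{T(-\beta/t)}$, where $\beta=\beta_2$ is a unit. The right side differs from $Z$, so $r=2$. Choose an integer $t_1\equiv5\bmod25$ that is divisible by $N/25$. By \eqref{e:L}, for $j=1,\dots,4$,
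\[
\tw(i/y-jt_1)\sim\delta\,\zeta_5^{\beta/j}e^{2\pi y}\qquad(y\to\infty),
\]
where $\beta/j$ is read modulo $5$. Also $\tw(i/y)\sim\delta e^{2\pi y}$.

Since $N\mid5t_1$, the sum $\sum_{j=0}^4\zeta_5^{jm}\tw(i/y-jt_1)$ is five times a subseries of $\tw(i/y)$, for any integer $m$. By (P2) it is non-negative. Hence
\[
1+\sum_{j=1}^4\zeta_5^{jm+\beta/j}\ge0 .
\]
For $m\beta\equiv2\bmod5$, however, the left side equals $1+4\cos(4\pi/5)=-\sqrt5$. This contradiction completes the proof. \qed

\end{document}
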